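\documentclass[aip,amsmath,amssymb,reprint,pof]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\mbr}{\mathbf{r}}
\newcommand{\mbu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nmax}{n_{\max}}

\begin{document}

\title{Minimal time and turbulence-free merging of rotating Bose-Einstein condensates with random phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how quickly two rotating Bose-Einstein condensates with an unknown relative phase can be merged into a prescribed ground state. We work analytically with the two-dimensional Gross-Pitaevskii equation at arbitrary repulsive coupling $g$. If the density never exceeds $\nmax$, no merging protocol can leave an excited fraction below $\frac12\exp(-2g\nmax t_m)$ for all phases after a time $t_m$. We show that this rate is sharp. For any fixed success probability between one half and one, the shortest merging time for an excited fraction $\ve$ is $[\ln(1/\ve)+O(1)]/(2g\nmax)$. With a larger prefactor, an exactly solvable cascade of four-wave mixing reaches the ground state in logarithmic time for every relative phase. This includes the case of opposite phases, although a symmetric ramp of any duration must fail either there or at equal phases. The protocols use a modulated harmonic trap and one optical lattice, with unrestricted amplitudes, and involve no measurement or atom loss. The bounds do not depend on the rotation frequency. At all later times, the compressible and incompressible kinetic energy spectra stay close to those of a stationary ground state, so that fast merging need not produce turbulence.
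\end{abstract}

\maketitle

\section{Introduction}

The merging of Bose-Einstein condensates (BECs) is a basic step in replenishing a continuous atom laser and in reading out a trapped interferometer. Chikkatur {\it et al.}\cite{Chikkatur} united two independently prepared clouds with optical tweezers. Scherer {\it et al.}\cite{Scherer} and Aidelsburger {\it et al.}\cite{Aidelsburger} observed the vortices and currents left behind when several uncorrelated condensates are joined, and Jo {\it et al.}\cite{Jo} found that the heating during recombination depends on the relative phase.

This phase is random for independent clouds, so one protocol has to serve for all of its values. Buchmann {\it et al.}\cite{Buchmann} showed numerically that a slow merger creates a dark soliton whose depth is set by the phase, and that opposite phases prevent merging. Yi and Duan\cite{Yi} argued within a quantum two-mode model that slow ramps still give a large condensate fraction. Other proposals remove the phase by cavity damping\cite{Jaksch} or by measurement.\cite{Molmer} In optics, Lushnikov and Vladimirova\cite{Lushnikov} simulated the combining of uncorrelated beams by self-focusing.

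Sivakumar {\it et al.}\cite{Sivakumar} simulated the merger of two rotating condensates in two dimensions. Short merging times $t_m$ gave solitons, sound, vortex pairs, and kinetic energy spectra with $k^{-5/3}$ and $k^{-1}$ ranges. Judging by the chemical potential, they found that the ground state is reached for $t_m\sim20$ without rotation, and only for $t_m$ beyond $1000$ with rotation. It remained open whether this trade-off between speed and turbulence is intrinsic, and whether rotation must make it worse.

Related questions have been studied in quantum control. Childs and Young\cite{Childs} obtained the optimal, logarithmic time for separating two states of a qubit with a cubic nonlinearity and arbitrary linear driving. Twisting dynamics in few-mode models prepares approximately fragmented states from a single condensate,\cite{Yukawa,Kajtoch,Dupont} which is the reverse of merging. For the continuum problem, small-time approximate controllability is known for linear\cite{BP} and logarithmic\cite{BCP} Schr\"odinger equations. Very recently, Nersesyan\cite{Nersesyan} proved it for polynomial nonlinearities, between nowhere vanishing states on a torus and between arbitrary states on a circle. There the control is chosen for one known initial state. To our knowledge, no earlier work gives a closed-system protocol that merges two condensates for every relative phase, or the optimal merging time in the continuum.

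In this work, we bound the residual excitation from below for all protocols, and we construct one that attains the optimal exponential rate on any fixed fraction of the phases. A second protocol works for all phases, again with exponentially small excitation. Both apply to the full Gross-Pitaevskii (GP) equation, at any repulsive coupling and with any vortex content in the initial and final states. All results are analytical.

Section~\ref{sec:model} introduces the model and the controls. Sections~\ref{sec:lower} to \ref{sec:cascade} derive the lower bound and the two protocols, and Sec.~\ref{sec:rotation} treats the merging time, rotation, and the energy spectra. Section~\ref{sec:conclusion} discusses the results and their limitations. The pulse sequences are constructed in Appendix~\ref{app}.

\section{Mean-field model and control details}
\label{sec:model}

In oscillator units, the condensate obeys
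\begin{align}
\ii\partial_t\psi=\Big[-\tfrac12\nabla^2+V(\mbr,t)+g|\psi|^2-\Omega_t\hat L_z(t)\Big]\psi ,
\label{eq:gpe}
\end{align}
with $\mbr=(x,y)$, $g>0$, and $\|\psi\|=1$, where $\|\cdot\|$ is the $L^2$ norm. In Ref.~\onlinecite{Sivakumar}, $V=\frac12[(|x|-x_0(t))^2+y^2]$, the angular momentum is taken about $(\pm x_0,0)$ in the two half planes, and $x_0$ is ramped to zero.

We write $h=h_x+h_y=\frac12(-\nabla^2+r^2)$ and measure errors in the norm $\|\psi\|_X=\|h\psi\|$. The space $X$ consists of the functions with two square-integrable derivatives and $r^2\psi\in L^2$. Closeness in $X$ implies closeness in energy and in the maximum norm $\|\cdot\|_\infty$.

The initial state is
\begin{align}
\psi_\theta(0)=(\psi_L+e^{\ii\theta}\psi_R)/\sqrt2 ,
\label{eq:initial}
\end{align}
where $\psi_L,\psi_R\in X$ are known orthonormal wave functions, for instance two separated rotating clouds. The phase $\theta$ is unknown. The target $\psi_f$ may be any normalized function in $X$. The case of interest is a ground state, that is, a normalized minimizer of
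\begin{align}
E[\psi]=\langle\psi,(h-\Omega_f\hat L_z)\psi\rangle+\frac g2\int|\psi|^4\,d^2r
\label{eq:energy}
\end{align}
with $|\Omega_f|<1$. If it contains a vortex lattice, the orientation of the lattice is part of the target.

A protocol is a choice of the linear terms in Eq.~(\ref{eq:gpe}) for $0<t<t_m$ that does not depend on $\theta$. We characterize it by the excited fraction
\begin{align}
\ve_\theta=1-|\langle\psi_f,\psi_\theta(t_m)\rangle|^2
\end{align}
and by the accumulated nonlinear phase
\begin{align}
\Phi=g\int_0^{t_m}n(t)\,dt,\qquad n(t)=\sup_{|\theta|\le\pi p}\|\psi_\theta(t)\|_\infty^2 .
\label{eq:Phi}
\end{align}
Here $p\in[\frac12,1]$ is the fraction of phases on which the protocol is required to succeed. For uniformly distributed $\theta$, it is the guaranteed success probability. We use $\Phi$ because $t_m$ alone can be shortened at will by compressing the gas. Section~\ref{sec:rotation} converts $\Phi$ into a time at bounded density.

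Our protocols act in the laboratory frame ($\Omega_t=0$), with
\begin{align}
V=\tfrac12u_1x^2+\tfrac12u_2y^2+u_3\cos(k_1x+k_2y+u_4).
\label{eq:controls}
\end{align}
The wave numbers $k_1,k_2\neq0$ are fixed. The $u_j(t)$ are real and piecewise smooth, with no restriction on sign or size. For $t>t_m$, the trap is $r^2/2$ and we view the cloud in the frame rotating at $\Omega_f$.

These controls can confine the GP dynamics to any chosen set of modes. Let $e_0,\dots,e_{J-1}$ be orthonormal, bounded functions of compact support, and let $M(\sigma)$ be a continuous Hermitian matrix. Consider
\begin{align}
\ii\frac{dc_j}{d\sigma}=(Mc)_j+\langle e_j,|\chi|^2\chi\rangle,\qquad\chi=\sum_jc_je_j ,
\label{eq:modes}
\end{align}
for $0\le\sigma\le T$, with $c(0)$ in a compact set $\mathcal C$ of unit vectors.

{\it Reduction lemma.} Let $(f_j)$ and $(f_j')$ be any two orthonormal systems of $J$ functions in $X$, and let $\delta>0$. There is a single protocol of the form (\ref{eq:controls}), of duration less than $\delta$, that takes $\sum_jc_j(0)f_j$ to within $\delta$ of $\sum_jc_j(T)f_j'$ in $X$ for all $c(0)\in\mathcal C$. Its nonlinear phase on this family satisfies
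\begin{align}
\Phi<\int_0^T\max_{\mathcal C}\|\chi(\sigma)\|_\infty^2\,d\sigma+\delta .
\label{eq:cost}
\end{align}
Finitely many such stages can be joined, with arbitrarily small total error and duration, and the integrals in Eq.~(\ref{eq:cost}) then add.

The proof is given in Appendix~\ref{app}. It requires neither weak interactions nor an adiabatic approximation.

\section{Analytical results}
\label{sec:results}

For $0<\ve<\frac12$, let $\Phi_p(\ve)$ be the infimum of $\Phi$ over the protocols with $\ve_\theta\le\ve$ for all $|\theta|\le\pi p$. Our main result is that, for every $g>0$ and all $\psi_L,\psi_R,\psi_f$,
\begin{align}
\Phi_p(\ve)&\ge\tfrac12\ln\frac1{2\ve}, &&\tfrac12\le p\le1,\label{eq:main1}\\
\Phi_p(\ve)&\le\tfrac12\ln\frac1\ve+C_p, &&\tfrac12\le p<1,\label{eq:main2}\\
\Phi_1(\ve)&\le21.2\ln\frac1{2\ve}+10.2,\label{eq:main3}
\end{align}
where
\begin{align}
C_p=\ln w_p+\sqrt{10}\,\operatorname{arsinh}w_p,\qquad w_p=\tan\frac{\pi p}2 .
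\end{align}
The upper bounds are met by protocols of the form (\ref{eq:controls}) of arbitrarily short duration.

\subsection{Lower bound on the excitation of the merged condensate}
\label{sec:lower}

We first allow any linear part in Eq.~(\ref{eq:gpe}) that generates a unitary evolution. This includes the moving traps and rotation axes of Ref.~\onlinecite{Sivakumar}. Take the solutions $\psi_1=\psi_\theta$ and $\psi_2=e^{\ii\gamma}\psi_{\theta+\pi}$, with both phases in the range of Eq.~(\ref{eq:Phi}). They are initially orthogonal. We choose the constant $\gamma$ so that their overlap at $t_m$ is real and nonnegative.

With $m=(\psi_1+\psi_2)/2$ and $d=\psi_1-\psi_2$, we have
\begin{align}
|\psi_1|^2\psi_1-|\psi_2|^2\psi_2=\big(2|m|^2+\tfrac14|d|^2\big)d+m^2d^* .
\end{align}
Neither the linear evolution nor the first term on the right changes $\|d\|$. Since $|m|^2\le n(t)$,
\begin{align}
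\Big|\frac{d}{dt}\|d\|^2\Big|=2g\Big|\operatorname{Im}\!\int m^2d^{*2}\,d^2r\Big|\le2gn(t)\|d\|^2 .
\label{eq:gronwall}
\end{align}
This is the usual stability estimate for the GP equation, with its constant kept exact. Integrating it from $\|d(0)\|^2=2$ gives
\begin{align}
1-|\langle\psi_1,\psi_2\rangle|_{t_m}=\tfrac12\|d(t_m)\|^2\ge e^{-2\Phi}.
\end{align}
The sum of the projectors onto $\psi_1$ and $\psi_2$ has largest eigenvalue $1+|\langle\psi_1,\psi_2\rangle|$. Its expectation value in $\psi_f$ is $2-\ve_\theta-\ve_{\theta+\pi}$, so that
\begin{align}
\ve_\theta+\ve_{\theta+\pi}\ge e^{-2\Phi}.
\label{eq:pair}
\end{align}
The choice $\theta=-\pi/2$ proves Eq.~(\ref{eq:main1}). For $p=1$, Eq.~(\ref{eq:pair}) also shows that the phase average of $\ve_\theta$ is at least $\frac12e^{-2\Phi}$.

A symmetric ramp meets a stronger obstruction, which underlies the black soliton found in Ref.~\onlinecite{Buchmann}. The protocol of Ref.~\onlinecite{Sivakumar} commutes with $\mbr\to-\mbr$, with or without rotation. If $\psi_R(\mbr)=\psi_L(-\mbr)$, the solutions with $\theta=0$ and $\theta=\pi$ remain even and odd, respectively. They stay orthogonal, and $\ve_0+\ve_\pi\ge1$ for every $t_m$. Slowing down that ramp therefore cannot produce the ground state for all phases.

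\subsection{Merging at the optimal rate by phase locking}
\label{sec:lock}

To saturate Eq.~(\ref{eq:gronwall}), we need a flat condensate and a deviation whose phase differs from that of the condensate by $\pi/4$. We take two modes supported on a unit square,
\begin{align}
e_0=1,\qquad e_1=e^{\ii\pi/4}f .
\end{align}
The real function $f$ equals $\sqrt3$ and $-\sqrt3$ on two strips of area $1/6$ each, and vanishes elsewhere. Its first four moments are $0$, $1$, $0$, and $3$. For $\chi=ae_0+be_1$, it follows that
\begin{align}
\langle e_0,|\chi|^2\chi\rangle&=(|a|^2+2|b|^2)a+\ii a^*b^2,\\
\langle e_1,|\chi|^2\chi\rangle&=(2|a|^2+3|b|^2)b-\ii a^2b^* .
\end{align}
Because $|a|^2+|b|^2=1$, the two frequency shifts are $1+|b|^2$ and $2+|b|^2$. They differ by a constant, which is the reason for choosing the fourth moment equal to $3$. We set $M=\operatorname{diag}(0,-1)$ and remove the common phase. Equation~(\ref{eq:modes}) becomes
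\begin{align}
\frac{da}{d\sigma}=a^*b^2,\qquad\frac{db}{d\sigma}=-a^2b^* .
\label{eq:twist}
\end{align}
This is the mean-field form of two-axis countertwisting.\cite{Kitagawa,Kajtoch}

Up to a global phase, the state (\ref{eq:initial}) equals $\cos(\theta/2)f_0+\sin(\theta/2)f_1$, with $f_0=(\psi_L+\psi_R)/\sqrt2$ and $f_1=\ii(\psi_R-\psi_L)/\sqrt2$. The amplitudes start real and remain real. Their ratio $w=b/a$ obeys $dw/d\sigma=-w$, and hence
\begin{align}
w(\sigma)=e^{-\sigma}\tan(\theta/2).
\end{align}
We apply the reduction lemma with $f_0'=\psi_f$ and
\begin{align}
T=\ln w_p+\tfrac12\ln(1/\ve).
\end{align}
For $|\theta|\le\pi p$, the final excited fraction in the mode system is $w^2/(1+w^2)\le\ve/(1+\ve)<\ve$.

The peak density is
\begin{align}
\|\chi\|_\infty^2=1+|b|\big(2|b|+\sqrt6\,|a|\big)\le1+\sqrt{10}\,|b| .
\end{align}
Moreover, $|b|\le\bar w/\sqrt{1+\bar w^2}$ with $\bar w=w_pe^{-\sigma}$. The integral in Eq.~(\ref{eq:cost}) is therefore at most
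\begin{align}
T+\sqrt{10}\int_{\sqrt\ve}^{w_p}\frac{d\bar w}{\sqrt{1+\bar w^2}}<\tfrac12\ln\frac1\ve+C_p .
\end{align}
Both final inequalities are strict, so they absorb a sufficiently small $\delta$. This proves Eq.~(\ref{eq:main2}) and shows that the exponent in Eq.~(\ref{eq:pair}) cannot be improved.

\subsection{Merging for every phase through a four-wave cascade}
\label{sec:cascade}

The phase $\theta=\pi$ is an unstable fixed point of Eq.~(\ref{eq:twist}), and $C_p$ diverges as $p\to1$. To include it, we move the dependence on $\theta$ into ever higher harmonics that carry ever fewer atoms. Let $\varphi=(1+\sqrt5)/2$, so that $\varphi^2=\varphi+1$, and consider states of the form
\begin{align}
\sqrt{1-\varphi^2Q}\,f_0+\sqrt{\varphi Q}\,e^{\ii\alpha}f_1+\sqrt Q\,e^{\ii\beta}f_2 .
\label{eq:form}
\end{align}
The $f_j$ are orthonormal, $\varphi^2Q\le\frac12$ is the population outside $f_0$, and the phases $\alpha,\beta$ are unknown. The initial state has this form with $\varphi^2Q=\frac12$ and $\alpha=\beta=\theta$. To see this, take $f_0=\psi_L$ and choose $f_1,f_2$ such that $\psi_R=\varphi^{-1/2}f_1+\varphi^{-1}f_2$.

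One step of the cascade uses four modes on a unit square,
\begin{align}
e_0&=1, & e_1&=e^{2\pi\ii x},\nonumber\\
e_2&=e^{2\pi\ii y}, & e_3&=-\ii e^{2\pi\ii(x+y)},
\end{align}
and a flat storage mode $e_4$ on a disjoint square of area $A$. The input system of the lemma is arbitrary, so we may split $f_0$ in any fixed ratio. We place a population $Q/\varphi$ from it in $e_0$ and the rest in $e_4$. The components $f_1$ and $f_2$ go into $e_1$ and $e_2$, and $e_3$ starts empty. The first four modes then hold the population $\nu=2\varphi Q$.

The only nontrivial relation between their wave vectors is $\mathbf k_0+\mathbf k_3=\mathbf k_1+\mathbf k_2$. The cubic term thus consists of the frequency shifts $2\nu-|c_j|^2$ for $j\le3$, the shift $|c_4|^2/A$ for the storage mode, and one mixing term per mode. Suppose that a diagonal $M(\sigma)$ cancels the shifts. Then $c_4$ is constant, and
\begin{align}
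\frac{dc_0}{d\sigma}&=2c_1c_2c_3^*, & \frac{dc_1}{d\sigma}&=-2c_0c_3c_2^*,\nonumber\\
\frac{dc_3}{d\sigma}&=2c_1c_2c_0^*, & \frac{dc_2}{d\sigma}&=-2c_0c_3c_1^* .
\label{eq:fwm}
\end{align}
These are the standard equations of phase-matched four-wave mixing.\cite{Armstrong} Substitution verifies the solution
\begin{align}
c_0&=\sqrt{Q(\varphi^{-1}+\sin^2s)}, & c_1&=\sqrt{Q(\varphi-\sin^2s)}\,e^{\ii\alpha},\nonumber\\
c_3&=\sqrt Q\,e^{\ii(\alpha+\beta)}\sin s, & c_2&=\sqrt Q\,e^{\ii\beta}\cos s,
\label{eq:sol}
\end{align}
where $s(0)=0$ and
\begin{align}
\frac{ds}{d\sigma}=2|c_0c_1|=2Q\sqrt{1+\sin^2s\cos^2s}\ge2Q .
\end{align}
The moduli in Eq.~(\ref{eq:sol}) do not depend on $\alpha$ or $\beta$. One and the same $M(\sigma)$ therefore cancels the shifts for all phases, as we supposed.

We stop at $s=\pi/2$, which takes $T\le\pi/(4Q)$. Mode $2$ is now empty, mode $3$ holds $Q$, and mode $1$ holds $(\varphi-1)Q=Q/\varphi$. The amplitudes $c_0$ and $c_4$ are positive and independent of the phases. We choose the output system so that they recombine into $\psi_f$, and so that modes $3$ and $1$ go into two fixed orthonormal functions orthogonal to $\psi_f$. The result is again of the form (\ref{eq:form}), now with $f_0=\psi_f$ and
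\begin{align}
(Q,\alpha,\beta)\longrightarrow(Q/\varphi,\ \alpha+\beta,\ \alpha).
\end{align}
After $q$ steps, the excited fraction is $\frac12\varphi^{-q}$ for every $\theta$, and $\alpha$ and $\beta$ are consecutive Fibonacci multiples of $\theta$. Chains of four-mode resonances have been used before to move energy to high frequencies,\cite{CKSTT} and Fibonacci chains appear in a model of wave turbulence.\cite{Fibonacci} Here the golden ratio of the populations makes each step exact and self-similar.

During a step, the density on the unit square is at most $(\sum_{j\le3}|c_j|)^2\le4\nu=8\varphi Q$. For large $A$, the density of the storage mode is lower still. Each step therefore contributes at most
\begin{align}
8\varphi Q\cdot\frac{\pi}{4Q}=2\pi\varphi<10.17
\end{align}
to Eq.~(\ref{eq:cost}), independently of $Q$. The smallest $q$ with $\frac12\varphi^{-q}<\ve$ satisfies $q\le1+\ln[1/(2\ve)]/\ln\varphi$. Since $2\pi\varphi/\ln\varphi<21.2$, Eq.~(\ref{eq:main3}) follows.

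The cascade also merges any finite number of clouds with known populations and independent phases. We use the most populated cloud as $f_0$ and treat the others in turn, holding the idle components in further storage modes.

\subsection{Effect of rotation on the merging time and the turbulence}
\label{sec:rotation}

We now impose $n(t)\le\nmax$ and denote by $t_p(\ve)$ the infimum of the merging time. We assume that $\nmax$ exceeds the peak densities of the initial states and of $\psi_f$. The output modes orthogonal to $\psi_f$ can be spread over a large area, so that $\nmax$ also exceeds the peak density of our final states.

Equation~(\ref{eq:Phi}) gives $t_m\ge\Phi/(g\nmax)$. For the converse, we use the scale invariance of the two-dimensional GP equation.\cite{Kagan,Pitaevskii} If $\psi$ solves it with the potential $V$, then for any smooth $\lambda>0$,
\begin{align}
\tilde\psi(\mbr,\tilde t)=\lambda^{-1}e^{\ii\lambda'r^2/(2\lambda)}\psi(\mbr/\lambda,t),\qquad d\tilde t=\lambda^2dt,
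\end{align}
solves it with the same $g$ and $\tilde V=\lambda^{-2}V(\mbr/\lambda,t)-\lambda''r^2/(2\lambda)$. Primes denote derivatives with respect to $\tilde t$. The new potential has the form (\ref{eq:controls}), with a variable lattice spacing.

Take one of the protocols above, of duration less than $\delta$. Since $n(t)$ is continuous, we can choose a smooth $\lambda$ that equals $1$ near both ends and satisfies
\begin{align}
\max(1,n/\nmax)\le\lambda^2\le n/\nmax+2 .
\end{align}
The rescaled protocol has the same initial and final states and respects the density bound. It lasts at most $\Phi/(g\nmax)+2\delta$. For $\frac12\le p<1$, we conclude that
\begin{align}
\frac{\ln(1/\ve)-\ln2}{2g\nmax}\le t_p(\ve)\le\frac{\ln(1/\ve)+2C_p}{2g\nmax}.
\label{eq:time}
\end{align}
For $p=1$, the same lower bound holds, and the upper bound is the right-hand side of Eq.~(\ref{eq:main3}) divided by $g\nmax$. Neither the initial nor the final rotation frequency enters these bounds.

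As an example, take $g=400$ as in Ref.~\onlinecite{Sivakumar}, and $g\nmax=12$. This is slightly above the Thomas-Fermi value $\sqrt{g/\pi}\approx11.3$ for the merged cloud at rest. For $\ve=10^{-3}$, no protocol succeeds in a time below $0.25$. A time of $1.12$ suffices for $90\%$ of the phases ($C_{0.9}\approx9.88$), and $11.9$ suffices for all of them. The times of about $20$ and above $1000$ reported for the ramp refer to a different criterion and to much gentler potentials, so the comparison with them is only indicative.

Next, let $\psi_f$ be a ground state with chemical potential $\mu$, and put $H_f=h-\Omega_f\hat L_z+g|\psi_f|^2$, so that $H_f\psi_f=\mu\psi_f$. Expanding Eq.~(\ref{eq:energy}) gives, for normalized $\psi$,
\begin{align}
E[\psi]-E[\psi_f]={}&\langle\psi,(H_f-\mu)\psi\rangle\nonumber\\
&+\frac g2\int(|\psi|^2-|\psi_f|^2)^2\,d^2r .
\label{eq:excess}
\end{align}
With fixed output modes and $\delta\le\ve$, both protocols end within $O(\sqrt\ve)$ of $\psi_f$ in $X$, up to a global phase. The final wave function is thus uniformly close to $\psi_f$, and the excess energy is $O(\ve)$. For $\Omega_f=0$, $\psi_f$ is positive and is the lowest eigenfunction of $H_f$, with a gap $\Delta>0$. The excess energy is then at least $\Delta\,\ve_\theta$, so it obeys the same optimal exponential law.

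Finally, we show that turbulence does not develop later. For $t>t_m$, the solution exists globally and conserves $E$.\cite{AMS} We use the compactness argument of Cazenave and Lions.\cite{CL} For $|\Omega_f|<1$, the quadratic part of $E$ is equivalent to the square of the energy norm $\|h^{1/2}\psi\|$. The energy space embeds compactly in $L^2$ and $L^4$. Every minimizing sequence therefore has a subsequence converging in this norm to a ground state, and the set of ground states is compact. Hence the distance from $\psi_\theta(t)$ to this set tends to zero with $\ve$, uniformly in $t\ge t_m$ and $|\theta|\le\pi p$.

The kinetic energy spectra\cite{Nore} are built from the field $\mbu=\operatorname{Im}(\psi^*\nabla\psi)/|\psi|$, which we set to zero where $\psi=0$. The map $\psi\mapsto\mbu$ is continuous from $H^1$ to $L^2$.\cite{AM} Indeed, along a subsequence the phase factors converge almost everywhere on $\{\psi\ne0\}$, while $\nabla\psi=0$ almost everywhere on $\{\psi=0\}$, so dominated convergence applies. The incompressible and compressible parts of $\mbu$ are orthogonal projections. By the Parseval and Cauchy-Schwarz relations, the corresponding spectra of any two states satisfy
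\begin{align}
\int_0^\infty\!\big|E^{i,c}_1(k)-E^{i,c}_2(k)\big|\,dk\le\tfrac12\|\mbu_1-\mbu_2\|\,\big(\|\mbu_1\|+\|\mbu_2\|\big).
\end{align}
At every $t\ge t_m$, both spectra thus differ from those of a stationary ground state by a total energy that vanishes uniformly as $\ve\to0$.

\section{Conclusion}
\label{sec:conclusion}

We have obtained the minimal time for merging two condensates with a random relative phase within the two-dimensional GP equation. For any fixed success probability between one half and one, Eq.~(\ref{eq:time}) determines it up to an additive term that does not depend on the accuracy. Requiring success for every phase changes the time by at most a constant factor as $\ve\to0$. We have not found the best constant in that case. The coefficient of $\ln(1/\ve)$ in $\Phi_1$ lies asymptotically between $1/2$ and $21.2$.

The turbulence of fast mergers and the slowdown with rotation seen in Ref.~\onlinecite{Sivakumar} are thus properties of the ramp used there. The intrinsic time scale is $1/(g\nmax)$, with or without rotation. We have not derived the $k^{-5/3}$ and $k^{-1}$ laws for that ramp. Our lower bound refers to a prescribed final state, and it does not cover mergers in which the orientation of the vortex lattice may depend on $\theta$.

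Concerning experiments, the protocols establish what the mean-field model permits and are not yet laboratory recipes. Their ingredients are trap modulation, lattice pulses, and matter-wave four-wave mixing.\cite{Deng} However, the pulses become stronger and faster as the accuracy increases, they include expulsive potentials, and we have not estimated their number. Sufficiently violent pulses would invalidate the quasi-two-dimensional description. The populations must also be known, since Eq.~(\ref{eq:gronwall}) allows an initial error to grow by a factor of up to $e^{\Phi}$. Atom number fluctuations will therefore limit the useful accuracy. Equation~(\ref{eq:time}) provides a benchmark for numerical optimization with bounded controls.

\appendix
\section{Construction of the pulse sequences}
\label{app}

In this appendix, we prove the reduction lemma. The use of dilations to contract time follows Beauchard and Pozzoli,\cite{BP} who treated the linear equation. The synthesis of operators from cosine potentials follows the idea of Guo and Peano,\cite{Guo} and the averaging by reflections is a form of dynamical decoupling.\cite{Viola} The additional point here is that anisotropic pulses make all linear operations available at a vanishing nonlinear phase, for any $g$.

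We use the following standard facts. The norm of $X$ is equivalent to the sum of the $L^2$ norms of all monomials of degree at most two in $Z=(x,p_x,y,p_y)$ applied to $\psi$. We have $\|\psi\|_\infty\le C\|\psi\|_X$, and $\mathcal N(\psi)=|\psi|^2\psi$ is Lipschitz on bounded subsets of $X$. The groups $e^{-\ii\alpha h_x}$ and $e^{-\ii\alpha h_y}$ are strongly continuous isometries of $X$. Dilations and multiplication by the lattice potential are bounded on $X$. For each pulse below, existence and continuous dependence on the data then follow from Duhamel's formula and Gronwall's inequality.

\subsection{Joining pulse sequences}

Let $K\subset X$ be compact and $G:K\to X$ continuous. We say that $G$ is {\it realizable at cost} $\Phi_0$ if, for every $\delta>0$, some pulse sequence of duration less than $\delta$ approximates $G$ within $\delta$ on $K$ and satisfies
\begin{align}
g\int\max_{\psi(0)\in K}\|\psi(t)\|_\infty^2\,dt<\Phi_0+\delta .
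\end{align}
A map is {\it free} if it is realizable at zero cost on every compact set.

If $G_1$ is realizable on $K$ and $G_2$ on $G_1K$, then $G_2G_1$ is realizable on $K$, and the costs add. To see this, first choose the sequence for $G_2$. By continuous dependence and compactness, its estimates persist on a neighborhood of $G_1K$. Then choose the sequence for $G_1$ accurately enough to end in that neighborhood. It also follows from the definition that a uniform limit of realizable maps is realizable, at the upper limit of their costs.

\subsection{Elementary pulses}

{\it Lattice pulses.} Set $u_1=u_2=1$, $u_3=s/\tau$, and $u_4=\gamma$ for a time $\tau$, and write $W=\cos(k_1x+k_2y+\gamma)$. In the variable $t'=t/\tau\in[0,1]$,
\begin{align}
\ii\partial_{t'}\psi=\tau h\psi+sW\psi+\tau g\mathcal N(\psi).
\end{align}
As $\tau\to0$, $e^{-\ii\tau t'h}\to1$ uniformly on compact sets. Duhamel's formula and Gronwall's inequality give $\psi\to e^{-\ii st'W}\psi(0)$ in $X$, uniformly on $K$. The nonlinear phase is $O(\tau)$, so $e^{-\ii sW}$ is free for all real $s$.

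{\it Trap pulses.} Set $u_3=0$ and $u_j=b_j^{-4}-\ddot b_j/b_j$ for $j=1,2$. Here the $b_j(t)>0$ are smooth, start at $1$, and are constant near both ends of the pulse. The scaling transformation\cite{Kagan}
\begin{align}
\psi=\frac{e^{\frac\ii2(\dot b_1x^2/b_1+\dot b_2y^2/b_2)}}{\sqrt{b_1b_2}}\;U\Big(\frac x{b_1},\frac y{b_2},t\Big)
\end{align}
turns Eq.~(\ref{eq:gpe}) exactly into
\begin{align}
\ii\partial_tU=\frac{h_xU}{b_1^2}+\frac{h_yU}{b_2^2}+\frac{g\,\mathcal N(U)}{b_1b_2}.
\label{eq:lens}
\end{align}
Define $\alpha_j=\int b_j^{-2}dt$ and $\kappa=\int(b_1b_2)^{-1}dt$. The linear part of Eq.~(\ref{eq:lens}) is an isometry of $X$. For small $\kappa$, uniformly on bounded sets, the final value of $U$ is therefore
\begin{align}
e^{-\ii(\alpha_1h_x+\alpha_2h_y)}\psi(0)+O(\kappa).
\end{align}
Since $\|\psi\|_\infty^2=\|U\|_\infty^2/(b_1b_2)$, the nonlinear phase is also $O(\kappa)$. We make three choices of the $b_j$.

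(i) Let the $b_j$ move monotonically from $1$ to fixed positive values in a vanishing time. Then $\alpha_j,\kappa\to0$, so all dilations of $x$ and $y$ are free.

(ii) Keep $b_2=1$. Lower $b_1$ to $\eta$ in a time $\eta^3$, hold it for a time $\alpha\eta^2$, and raise it back to $1$ in a time $\eta^3$. As $\eta\to0$, we have $\alpha_1\to\alpha$, $\alpha_2=O(\eta^2)$, and $\kappa=O(\eta)$. Thus $e^{-\ii\alpha h_x}$ is free for $\alpha\ge0$, and by periodicity for all real $\alpha$. The same holds for $e^{-\ii\alpha h_y}$.

(iii) Let $b_1=b_2$ make the same excursion, with the hold adjusted so that $\kappa=\tau$. Equation~(\ref{eq:lens}) is then the GP equation in the fixed trap $r^2/2$, in a rescaled time. Its flow $F_\tau$ is produced exactly, in a vanishing laboratory time, at the cost $g\int_0^\tau\max_K\|F_s\psi\|_\infty^2\,ds$.

\subsection{Arbitrary changes of modes}

Let $\mathcal L$ be the set of bounded operators $B$ on $X$ for which $e^{-\ii sB}$ is free for all real $s$. By the Lie product formula, $\mathcal L$ is a real vector space. It is closed under strong limits of sequences. Indeed, such a sequence is uniformly bounded, so its exponentials converge strongly with bounded norms, and hence uniformly on compact sets. It is also invariant under conjugation by the maps in (i) and (ii), whose inverses are free as well.

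These conjugations replace $x$ by $\lambda(x\cos\alpha+p_x\sin\alpha)$ for any $\lambda>0$ and $\alpha$, and they act independently on $y$. Starting from the lattice potential, we obtain
\begin{align}
\cos(\zeta\cdot Z+\gamma)\in\mathcal L
\label{eq:cos}
\end{align}
for all $\gamma$ and a dense set of $\zeta\in\mathbb R^4$. The operators $e^{\ii\zeta\cdot Z}$ are strongly continuous in $\zeta$ on $X$, with norm at most $C(1+|\zeta|)^2$. Equation~(\ref{eq:cos}) therefore holds for all $\zeta$.

Let $B$ be Hermitian and of finite rank, with its range in the Schwartz space. Weyl's inversion formula\cite{Folland} states that $\hat B(\zeta)=\operatorname{Tr}(Be^{-\ii\zeta\cdot Z})$ is a Schwartz function and that $B=(2\pi)^{-2}\int\hat B(\zeta)e^{\ii\zeta\cdot Z}d^4\zeta$. Since $\hat B(-\zeta)=\hat B(\zeta)^*$,
\begin{align}
B=\frac1{(2\pi)^2}\int|\hat B(\zeta)|\cos\big[\zeta\cdot Z+\arg\hat B(\zeta)\big]\,d^4\zeta .
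\end{align}
Truncated Riemann sums of this integral converge strongly on $X$, so $B\in\mathcal L$. By density of the Schwartz space, the same holds for every Hermitian finite-rank $B$ with range in $X$.

Any unitary transformation of a finite-dimensional subspace of $X$, extended by the identity on its orthogonal complement, equals $e^{-\ii B}$ for such a $B$. It is therefore free. In particular, a free map takes any finite orthonormal system in $X$ to any other of the same size.

\subsection{Confinement to the chosen modes}

Suppose first that $e_j\in X$, and let $P$ project onto their span. The reflection $R=1-2P$ is free. So is $e^{-\ii sM}$, where $M$ acts on the span and is extended by zero. Put $\Gamma_\tau=e^{\ii\tau h}F_\tau$. Duhamel's formula reads
\begin{align}
\Gamma_\tau\psi=\psi-\ii g\int_0^\tau e^{\ii sh}\mathcal N(F_s\psi)\,ds .
\end{align}
Thus $\Gamma_\tau-1$ has Lipschitz constant $O(\tau)$ on bounded sets, and it equals $-\ii g\tau\mathcal N+o(\tau)$ uniformly on compact sets.

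We iterate the cycle
\begin{align}
G_l=e^{-\ii\rho M(l\rho)}R\,\Gamma_\tau R\,\Gamma_\tau,\qquad\rho=2g\tau,
\end{align}
for $l=0,\dots,T/\rho-1$, with $T/\rho$ an integer. For $\chi$ in the range of $P$, we have $R\chi=-\chi$ and $\mathcal N(\chi)+R\mathcal N(R\chi)=2P\mathcal N(\chi)$. Hence
\begin{align}
G_l\chi=\chi-\ii\rho\big[M(l\rho)\chi+P\mathcal N(\chi)\big]+o(\rho),
\end{align}
uniformly along the compact family of solutions of Eq.~(\ref{eq:modes}). This is a consistent one-step scheme for that equation.

Because $R^2=1$, the map $R\Gamma_\tau R-1=R(\Gamma_\tau-1)R$ also has Lipschitz constant $O(\tau)$. Each $G_l$ thus has Lipschitz constant at most $1+C\rho$ on a fixed ball that contains the solutions in its interior. The errors in $X$ obey $d_{l+1}\le(1+C\rho)d_l+o(\rho)$ with $d_0=0$. They tend to zero uniformly as $\rho\to0$, and the iterates stay in the ball.

Only the two factors $F_\tau$ in each cycle have a nonzero cost. They act on $\pm\chi(l\rho)+o(1)$, so the cycle costs $\rho\,[\max_{\mathcal C}\|\chi(l\rho)\|_\infty^2+o(1)]$. The sum converges to the integral in Eq.~(\ref{eq:cost}). Adding the free maps $f_j\to e_j$ at the start and $e_j\to f_j'$ at the end proves the lemma for modes in $X$.

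For bounded, compactly supported $e_j$, we convolve all the modes with the same narrow, smooth probability density of compact support. This does not increase $\|\sum_jc_je_j\|_\infty$, and the smoothed modes converge in $L^2$ and $L^4$. We restore orthonormality with the inverse square root of their Gram matrix, which tends to the identity. The coefficients of Eq.~(\ref{eq:modes}) converge, and so do its solutions, uniformly on $[0,T]\times\mathcal C$. The cost increases by at most $o(1)$. This completes the proof.

\end{document}
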